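\documentclass[a4paper,11pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rand}{\mathsf{rand}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}

\title{The Price of Hierarchical $k$-Means Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hierarchical clustering provides a partition of a data set for every number $k$ of clusters, and these partitions are nested. The price of hierarchy is the best approximation factor that can be guaranteed on all levels at once. It is known exactly for the radius and diameter objectives. For $k$-means, an upper bound of $32$ was known, and no non-trivial lower bound.

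We characterize the price of hierarchy for $k$-means when the hierarchy may be chosen at random. It equals a constant $\gamma$ defined by successive projections onto affine subspaces. The same constant is the price of deterministic hierarchies that may use a large constant factor more clusters. We prove $4.2\le\gamma<5.31$, and we turn every polynomial-time $\beta$-approximation for $k$-means into a randomized $5.31\beta$-approximation for hierarchical $k$-means. For deterministic hierarchies without additional clusters, we show that the price lies between $4.2$ and $12+8\sqrt2\approx 23.3$.
\end{abstract}

\section{Introduction}

The $k$-means objective is the most common way to measure the quality of a clustering of points in Euclidean space. It charges every point the squared distance to the centroid of its cluster. Since a suitable number of clusters is rarely known in advance, one often computes a hierarchical clustering. This is a nested sequence of clusterings, one for every $k$.

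Nesting has a cost, because optimal clusterings for different $k$ may cut across each other. Following Dasgupta and Long~\cite{DL05}, a hierarchical clustering is called an $\alpha$-approximation if, for every $k$, its $k$-clustering costs at most $\alpha$ times the optimum with $k$ clusters. The \emph{price of hierarchy} is the best $\alpha$ that can be achieved on all instances, regardless of running time. Arutyunova and R\"oglin~\cite{AR25} proved that it is $3+2\sqrt2$ for radius and diameter and $4$ for discrete radius. They asked for its value for $k$-means, where the upper bound was $32$ and no non-trivial lower bound was known.

Their methods do not carry over directly. The $k$-means cost is a sum, so a lower bound has to show that a typical point is expensive, and not just a single cluster. Moreover, their instances are shortest path metrics, and the triangle inequality describes exactly how errors accumulate in them. For $k$-means the triangle inequality is wasteful, since many of the errors are orthogonal. In this paper we identify what replaces it: errors accumulate like the squared step lengths in a sequence of orthogonal projections. This holds for an algorithm that we describe, and on suitable instances it holds for every hierarchical clustering.

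\subparagraph*{Related work.}
The first guarantees for all levels of a hierarchy are due to Charikar et al.~\cite{CCFM04} and Dasgupta and Long~\cite{DL05}. For radius and diameter they achieve the factor $8$ deterministically and $2e$ with randomization. The tight existential bounds appear in~\cite{AR25}, and the upper bound for the radius was found independently by Bock~\cite{B22}.

Plaxton~\cite{P06} gave constant-factor approximations for hierarchical $k$-median and $k$-means. The nesting framework of Lin et al.~\cite{LNRW10} turns a $\beta$-approximation for $k$-means into a deterministic $576\beta$-approximation or a randomized $151.1\beta$-approximation for the hierarchical problem. Gro{\ss}wendt~\cite{G20} proved the upper bound of $32$ on the price of hierarchy for $k$-means. Nikoleit et al.~\cite{NANR26} recently obtained a non-trivial lower bound for $k$-median. Ward's method, the standard heuristic for hierarchical $k$-means, does not compute a constant-factor approximation~\cite{GRS19}.

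\subparagraph*{Our results.}
Let $\rho$ be the price of hierarchy for $k$-means. Let $\rho_\rand$ be the price when the hierarchy is random and its expected cost is bounded on every level, as in~\cite{DL05,LNRW10}. Let $\rho_C$ be the price of deterministic hierarchies that may use $Ck$ clusters against an optimum with $k$ clusters. The constant $\gamma$ is introduced in Definition~\ref{def:gamma}, without reference to clusterings.

\begin{theorem}\label{thm:main}
We have $\rho_\rand=\gamma=\lim_{C\to\infty}\rho_C$, and $4.2\le\gamma<5.302$.
\end{theorem}

\begin{theorem}\label{thm:det}
We have $4.2\le\gamma\le\rho\le 12+8\sqrt2$.
\end{theorem}

The numerical upper bound on $\gamma$ is algorithmic. In Appendix~\ref{ap:poly} we derive a randomized $5.31\beta$-approximation with polynomial expected running time. We do not obtain a closed form for $\gamma$, and we do not know whether $\rho=\gamma$.

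Our algorithm lets every cluster follow a representative, which is resampled repeatedly from optimal clusters. Its expected cost is bounded by the squared norm that is lost in a product of projections. This is the quantity studied in Gao's quantum union bound~\cite{Gao15}, which suggested our approach. The random shift of geometric thresholds in our analysis is a standard device~\cite{CCFM04,CKNY08,DL05}. In addition, we randomize the number of thresholds that are skipped in each step.

For the lower bound we turn an arbitrary family of affine subspaces into a finite $k$-means instance. From~\cite{AR25} we take the idea of overlaying partitions whose cluster sizes grow very quickly. We realize them in Euclidean space by means of a theorem of Lubotzky and Shalom~\cite{LS04} and the graph covers of Arzhantseva, Guentner and \v{S}pakula~\cite{AGS12}.

\section{Preliminaries}

An instance is a set $P\subset\R^d$ of $n\ge2$ points, where $d$ is arbitrary. For a non-empty set $B\subset P$ with centroid $\mu(B)$, let $\cost(B)=\sum_{x\in B}\|x-\mu(B)\|^2$. We use the standard identities
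\begin{align}
\sum_{x\in B}\|x-y\|^2&=\cost(B)+|B|\cdot\|\mu(B)-y\|^2\qquad(y\in\R^d),\label{eq:center}\\
\cost(B)&=\frac1{2|B|}\sum_{x,x'\in B}\|x-x'\|^2.\label{eq:pairs}
\end{align}
A $k$-clustering is a partition of $P$ into at most $k$ clusters. Its cost is the sum of the costs of its clusters, and $\opt_k$ is the smallest cost of a $k$-clustering.

A sequence of clusterings is \emph{nested} if each one refines the next. A \emph{hierarchical clustering} is a nested sequence $\Ht=(\Ht_n,\ldots,\Ht_1)$ in which $\Ht_k$ is a $k$-clustering. For $k>n$ we let $\Ht_k$ consist of singletons. Every nested sequence \emph{induces} a hierarchical clustering: add the two trivial partitions, and let $\Ht_k$ be the finest member with at most $k$ clusters. Refining a clustering never increases its cost.

\begin{definition}
For an integer $C\ge1$, let $\rho_C$ be the infimum of all $\alpha$ such that every instance has a hierarchical clustering with $\cost(\Ht_{Ck})\le\alpha\cdot\opt_k$ for all $k$. The \emph{price of hierarchy} is $\rho=\rho_1$. Let $\rho_\rand$ be the infimum of all $\alpha$ such that every instance has a random hierarchical clustering with $\Ex[\cost(\Ht_k)]\le\alpha\cdot\opt_k$ for all $k$.
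\end{definition}

We now define $\gamma$. A \emph{system} is a sequence $F=(F_1,\ldots,F_m)$ of non-empty affine subspaces of a finite-dimensional Euclidean space. Let $\Pi_j$ be the orthogonal projection onto $F_j$, and let $c_j=\|\Pi_j0\|^2$ be the squared distance of $F_j$ from the origin. A sequence $\sigma=(j_1,\ldots,j_s)$ over $\{1,\ldots,m\}$ defines the positions $u_0=0$ and $u_i=\Pi_{j_i}u_{i-1}$. We set
\[
\len(\sigma)=\sum_{i=1}^s\|u_i-u_{i-1}\|^2.
\]
Let $\len_j(\sigma)$ be the value of $\len$ on the shortest prefix of $\sigma$ that contains an index $\ge j$, or $\infty$ if there is no such prefix. We call $\sigma$ a \emph{walk} if it contains $m$. Its indices need not increase.

\begin{definition}\label{def:gamma}
For a system $F$ and weights $\omega\in\R_{\ge0}^m$, let
\[
\val(F,\omega)=\inf_{\sigma\textup{ walk}}\ \sum_{j=1}^m\omega_j\len_j(\sigma).
\]
Let $\gamma$ be the smallest number such that $\val(F,\omega)\le\gamma\sum_j\omega_jc_j$ for all $m$, $F$ and $\omega$.
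\end{definition}

Write $W_j=\omega_j+\dots+\omega_m$ and $W_{m+1}=0$. The $i$-th step of a walk contributes to $\len_j$ exactly if all earlier indices are smaller than $j$. Hence
\begin{equation}\label{eq:weighted}
\sum_{j=1}^m\omega_j\len_j(\sigma)=\sum_{i=1}^s W_{1+\max\{0,j_1,\ldots,j_{i-1}\}}\,\|u_i-u_{i-1}\|^2.
\end{equation}

\section{Upper Bounds on the Price of Hierarchy}\label{sec:upper}

In this section we prove all upper bounds of Theorems~\ref{thm:main} and~\ref{thm:det}.

\begin{theorem}\label{thm:upper}
We have $\rho_\rand\le\gamma<5.302$, $\lim_{C\to\infty}\rho_C\le\gamma$ and $\rho\le12+8\sqrt2$.
\end{theorem}

We first turn walks into random hierarchical clusterings. Then we construct good walks, and finally we consider deterministic hierarchical clusterings.

\subsection{From Walks to Hierarchical Clusterings}

Let $\OO_1,\ldots,\OO_n$ be clusterings of $P$ with $|\OO_j|\le n+1-j$. Given a sequence $\sigma=(j_1,\ldots,j_s)$, the \emph{resampling algorithm} proceeds as follows.
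\begin{enumerate}
\item Set $r_0(x)=x$ for all $x\in P$.
\item For $i=1,\ldots,s$, draw independently one uniform point from every cluster of $\OO_{j_i}$. Let $r_i(x)$ be the point drawn from the cluster that contains $r_{i-1}(x)$. Let $\C_i$ be the partition of $P$ by the value of $r_i$.
\item Return the hierarchical clustering $\Ht$ induced by $\C_1,\ldots,\C_s$.
\end{enumerate}
The clusterings $\C_i$ are nested, and $|\C_i|\le|\OO_{j_i}|$.

\begin{lemma}\label{lem:resample}
There is a system $(F_1,\ldots,F_n)$ with $c_j=\cost(\OO_j)$ such that, for every walk $\sigma$ and every $j$, the resampling algorithm achieves $\Ex[\cost(\Ht_{n+1-j})]\le\len_j(\sigma)$.
\end{lemma}
\begin{proof}
Consider the space of maps $Y\colon P\to\R^d$ with $\|Y\|^2=\sum_x\|Y(x)\|^2$, and let $X(x)=x$. Let $E_j$ be the operator that averages a map over each cluster of $\OO_j$. It is a linear orthogonal projection. Set $F_j=X-\operatorname{im}E_j$. Then $\Pi_ju=X-E_j(X-u)$ and $c_j=\|X-E_jX\|^2=\cost(\OO_j)$.

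The positions of $\sigma$ are $u_i=X-X_i$, where $X_i=E_{j_i}\cdots E_{j_1}X$. By Pythagoras' theorem,
\[
\len(j_1,\ldots,j_i)=\sum_{a=1}^i\|X_{a-1}-X_a\|^2=\|X\|^2-\|X_i\|^2.
\]
Given the earlier rounds, $r_i(x)$ is uniform in the cluster of $\OO_{j_i}$ that contains $r_{i-1}(x)$. Hence $\Ex[Y(r_i(x))]=(E_{j_1}\cdots E_{j_i}Y)(x)$ for every scalar or vector valued map $Y$. In particular, $\sum_x\Ex[Y(r_i(x))]=\sum_xY(x)$. Using $X_i(r_i(x))$ as the center for the cluster of $x$, we obtain
\[
\Ex[\cost(\C_i)]\le\sum_x\Ex\|x-X_i(r_i(x))\|^2=\|X\|^2-2\langle X,E_{j_1}\cdots E_{j_i}X_i\rangle+\|X_i\|^2.
\]
The operators are self-adjoint, so the inner product equals $\|X_i\|^2$. Thus $\Ex[\cost(\C_i)]\le\len(j_1,\ldots,j_i)$. For the first $i$ with $j_i\ge j$ we have $|\C_i|\le n+1-j$, which proves the lemma.
\end{proof}

\begin{corollary}\label{cor:rand}
Every instance has a random hierarchical clustering with $\Ex[\cost(\Ht_k)]\le\gamma\cdot\opt_k$ for all $k$.
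\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:resample} to optimal clusterings. For every $\omega\in\R_{\ge0}^n$ it gives
\[
\min_{\Ht}\sum_j\omega_j\cost(\Ht_{n+1-j})\le\val(F,\omega)\le\gamma\sum_j\omega_j\opt_{n+1-j}.
\]
There are finitely many hierarchical clusterings. Apply the minimax theorem to the matrix with entries $\cost(\Ht_k)-\gamma\cdot\opt_k$, indexed by $\Ht$ and $k$.
\end{proof}

\subsection{Construction of a Good Walk}

A walk that advances through geometric thresholds at a fixed pace is expensive if consecutive subspaces lie on opposite sides of the origin. We therefore advance by one, two or three thresholds at random.

Let $q=3/2$ and $f(z)=\sum_{h=0}^3f_hz^h=5+4z+3z^2+2z^3$. For $h=1,2,3$ define the following numbers.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 & h=1&h=2&h=3\\\hline
A_h=\sum_if_if_{i+h}&38&23&10\\
a_h=A_hq^{-h}&76/3&92/9&80/27\\
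d_h=A_h(q^h-q^{-h})&95/3&1495/36&3325/108\\
b_h=f_hq^h-\frac3{10}a_h&-8/5&221/60&211/36
\end{array}
\]
We have $f(q)=49/2$, $f(1/q)=259/27$ and $\bar a:=\sum_hha_h=164/3$. The proof uses the two numerical facts
\begin{equation}\label{eq:numbers}
1+\sum_{h=1}^3\frac{b_h^2}{d_h}<2.53<\frac{189}{74}=\frac{f(q)}{f(1/q)},
\qquad
\frac{f(q)f(1/q)}{2\bar a\ln q}=\frac{12691}{5904\ln(3/2)}<5.3015.
\end{equation}

\begin{lemma}\label{lem:walk}
For every system and all weights, $\val(F,\omega)\le5.3015\sum_j\omega_jc_j$.
\end{lemma}
\begin{proof}
We may assume $\omega_m>0$. Otherwise we delete the trailing indices of weight zero and append $m$ to the resulting walk.

\textbf{Thresholds.}
Set $F_0=\{0\}$ and $c_0=0$. For $w>0$ let $\ell(w)$ be the largest $j$ with $W_j>w$, or $0$ if there is none. Then
\[
W_{\ell(w)+1}\le w\qquad\text{and}\qquad\int_0^\infty c_{\ell(w)}\,dw=\sum_j\omega_jc_j.
\]
Let $w_t=w_0q^{-2t}$ for $t\in\Z$. By averaging over a uniform choice of $\ln w_0\in[0,2\ln q)$, we can fix $w_0$ such that
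\begin{equation}\label{eq:shift}
\sum_{t\in\Z}w_tc_{\ell(w_t)}\le\frac1{2\ln q}\sum_j\omega_jc_j.
\end{equation}

\textbf{The walk.}
Take the stationary renewal process on $\Z$ whose steps have length $h\in\{1,2,3\}$ with probability $p_h=a_h/(a_1+a_2+a_3)$. It steps from $t-h$ to $t$ with probability $a_h/\bar a$. Given that $t$ is visited, the past and the future are independent, and the step into $t$ has length $h$ with probability $p_h$.

Start at the origin, project onto $F_{\ell(w_t)}$ at every visited $t$, and call the resulting position $U_t$. The position is $0$ for all sufficiently small $t$, and it does not change after the first projection onto $F_m$. This defines a random walk $\sigma$, and all sums over $t$ below converge absolutely. By~\eqref{eq:weighted}, a step from $t-h$ to $t$ has weight at most $w_{t-h}$. Hence
\begin{equation}\label{eq:steps}
S:=\bar a\cdot\Ex\Big[\sum_j\omega_j\len_j(\sigma)\Big]\le\sum_{t,h}a_hw_{t-h}\,\Ex\big[\|U_t-U_{t-h}\|^2\mid\text{step }t-h\to t\big].
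\end{equation}

\textbf{Passing to mean positions.}
Define
\[
\bar u_t=\Ex[U_t\mid t\text{ visited}],\qquad v_{t,h}=\Ex\big[\|U_t-\bar u_t\|^2\mid\text{step }t-h\to t\big],\qquad v_t=\sum_hp_hv_{t,h}.
\]
Note that $\bar u_t\in F_{\ell(w_t)}$. Let $Q_t$ be the linear part of the projection onto $F_{\ell(w_t)}$. Given the step $t-h\to t$, the mean of $U_t-\bar u_t$ is $y_{t,h}:=Q_t(\bar u_{t-h}-\bar u_t)$. Therefore
\begin{equation}\label{eq:y}
\sum_ha_hy_{t,h}=0\qquad\text{and}\qquad v_{t,h}\ge\|y_{t,h}\|^2.
\end{equation}
Pythagoras' theorem gives $\|U_t-U_{t-h}\|^2=\|U_{t-h}-\bar u_t\|^2-\|U_t-\bar u_t\|^2$. So the conditional expectation in~\eqref{eq:steps} equals $\|\bar u_{t-h}-\bar u_t\|^2+v_{t-h}-v_{t,h}$. Shifting $t$ shows $\sum_{t,h}a_hw_{t-h}v_{t-h}=\sum_{t,h}a_hw_tv_{t,h}$. Since $w_{t-h}=q^{2h}w_t$, we obtain
\begin{equation}\label{eq:means}
S\le\sum_tw_t\sum_h\Big(A_hq^h\|\bar u_{t-h}-\bar u_t\|^2-d_h\|y_{t,h}\|^2\Big).
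\end{equation}

\textbf{Completing a square.}
Let $s_t=\sum_{i=0}^3f_iq^i\bar u_{t-i}$ and $g_t=\sqrt{w_t}\,\bar u_t$. Then
\begin{align*}
w_t\|s_t\|^2&=\Big\|\sum_{i=0}^3f_ig_{t-i}\Big\|^2,\\
w_tA_hq^h\|\bar u_{t-h}-\bar u_t\|^2&=A_h\big(q^{-h}\|g_{t-h}\|^2+q^h\|g_t\|^2-2\langle g_{t-h},g_t\rangle\big).
\end{align*}
Sum the first line over $t$ and the second over $t$ and $h$, and add the results. The mixed terms cancel, and $\|g_t\|^2$ receives the coefficient $\sum_if_i^2+\sum_hA_h(q^h+q^{-h})=f(q)f(1/q)$. Moreover $\|\bar u_t\|^2=c_{\ell(w_t)}+\|Q_t\bar u_t\|^2$. Thus~\eqref{eq:means} becomes
\begin{equation}\label{eq:square}
S\le\sum_tw_t\Big(f(q)f(1/q)\big(c_{\ell(w_t)}+\|Q_t\bar u_t\|^2\big)-\|s_t\|^2-\sum_hd_h\|y_{t,h}\|^2\Big).
\end{equation}
By~\eqref{eq:y},
\[
Q_ts_t=f(q)Q_t\bar u_t+\sum_hf_hq^hy_{t,h}=f(q)Q_t\bar u_t+\sum_hb_hy_{t,h}.
\]
The Cauchy--Schwarz inequality now yields
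\[
f(q)^2\|Q_t\bar u_t\|^2\le\Big(1+\sum_h\frac{b_h^2}{d_h}\Big)\Big(\|s_t\|^2+\sum_hd_h\|y_{t,h}\|^2\Big).
\]
By the first part of~\eqref{eq:numbers}, the negative terms in~\eqref{eq:square} therefore outweigh $f(q)f(1/q)\|Q_t\bar u_t\|^2$. Hence $S\le f(q)f(1/q)\sum_tw_tc_{\ell(w_t)}$. The lemma follows from~\eqref{eq:shift} and the second part of~\eqref{eq:numbers}.
\end{proof}

\subsection{Deterministic Hierarchical Clusterings}

A single outcome of a random hierarchical clustering need not be good on all levels. With additional clusters we can let different points follow different outcomes. We make this precise by iterated rounding in the style of Beck and Fiala~\cite{BF81}.

\begin{lemma}\label{lem:round}
Let $L_1,\ldots,L_s$ be finite sets of labels, and let every label $l$ have a center $y(l)\in\R^d$. Suppose that every $x\in P$ starts a Markov chain $x\to l_1\to\dots\to l_s$ with $l_i\in L_i$, where only the first transition depends on $x$. Let $e_i=\sum_x\Ex\|x-y(l_i)\|^2$. Then there are nested clusterings $\C_1,\ldots,\C_s$ with $\cost(\C_i)\le e_i$ and $|\C_i|\le|L_i|+s-i+1$.
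\end{lemma}
\begin{proof}
Before round $i$ we have a clustering and, for each of its clusters $B$, a probability distribution $\pi_B$ on $L_i$ such that
\[
\sum_B\sum_{l\in L_i}\pi_B(l)\sum_{x\in B}\Ex\big[\|x-y(l_a)\|^2\mid l_i=l\big]\le e_a\qquad\text{for }a=i,\ldots,s.
\]
Here the expectation refers to the chain started at $l$. For $i=1$ we take the singletons and their first transitions.

These $s-i+1$ inequalities are linear in the $\pi_B(l)$. Move to a vertex of the polytope of feasible distributions. There, the number of positive variables exceeds the number of clusters by at most $s-i+1$. So all but at most $s-i+1$ clusters have a single label. Among the clusters with a single label, merge those with the same label, and leave the others unchanged. This defines $\C_i$. By~\eqref{eq:center}, the inequality for $a=i$ implies $\cost(\C_i)\le e_i$. Applying the next transition to every $\pi_B$ preserves the remaining inequalities.
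\end{proof}

\begin{lemma}\label{lem:extra}
For every $\epsilon>0$ there is an integer $C$ with $\rho_C\le(1+\epsilon)^2\gamma$.
\end{lemma}
\begin{proof}
For $i\in\Z$ let $T_i=(1+\epsilon)^i$, and let $K_i\in\{1,2,4,\ldots\}$ be the smallest power of two with $\opt_{K_i}\le T_i$. Let $I$ be the interval from the first $i$ with $K_i<n$ to the first $i$ with $K_i=1$. Let $M$ be a large integer that depends only on $\epsilon$.

Choose an offset $b\in\{1,\ldots,M\}$ uniformly, and cut $I$ into blocks after every index congruent to $b$ modulo $M$. By Corollary~\ref{cor:rand} and Carath\'eodory's theorem, every block has a distribution on at most $M+1$ hierarchical clusterings with $\Ex[\cost(\Ht_{K_i})]\le\gamma T_i$ for all $i$ in the block.

We process the blocks in increasing order and maintain a point $x'$, initially $x'=x$. For each block we draw $\Ht$ independently from its distribution. The label at an index $i$ of the block consists of $b$, $\Ht$ and the cluster of $\Ht_{K_i}$ that contains $x'$. Its center is the centroid of this cluster. At the end of the block we replace $x'$ by a uniform point of the last cluster. The labels form a Markov chain, and there are at most $M(M+1)K_i$ labels at index $i$.

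If $x$ is uniform in $P$, then $x'$ is uniform at the start of every block and independent of the next $\Ht$. Fix $b$, and let $r\in\{1,\ldots,M\}$ be congruent to $i-b$ modulo $M$. In every earlier block, $x'$ moves to a centroid and then away from it. So the triangle inequality in $L^2$ gives
\[
\Big(\sum_x\Ex\big[\|x-y(l_i)\|^2\mid b\big]\Big)^{1/2}\le\sqrt{\gamma T_i}+2\sum_{a\ge0}\sqrt{\gamma T_{i-r-aM}}\le\sqrt{\gamma T_i}\,\big(1+4(1+\epsilon)^{-r/2}\big),
\]
provided that $(1+\epsilon)^M\ge4$. Since $r$ is uniform, we get $\sum_x\Ex\|x-y(l_i)\|^2\le(1+\epsilon)\gamma T_i$ for large $M$.

For every value taken by $K_i$ on $I$, retain only the first index with this value, and apply Lemma~\ref{lem:round} to the retained indices. From a retained index $i$ on, at most $1+\log_2K_i\le K_i$ indices are retained. Hence its clustering has at most $(M^2+M+1)K_i$ clusters and costs at most $(1+\epsilon)\gamma T_i$.

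Set $C=2(M^2+M+1)$. Given $k$, let $K$ be the power of two in $[k,2k)$. If $K\ge n$, then level $Ck$ of the induced hierarchy has cost zero. Otherwise let $i$ be minimal with $\opt_K\le T_i$. Then $K_i\le K<2k$ and $T_i\le(1+\epsilon)\opt_k$. The retained index with value $K_i$ is at most $i$, so its clustering has at most $Ck$ clusters and costs at most $(1+\epsilon)^2\gamma\cdot\opt_k$.
\end{proof}

Without additional clusters we use the framework of Lin et al.~\cite{LNRW10} with a non-linear nesting bound.

\begin{lemma}\label{lem:nest}
We have $\rho\le12+8\sqrt2$.
\end{lemma}
\begin{proof}
Let $\C$ and $\OO$ be clusterings with costs $a$ and $c$. Assign every cluster of $\C$ to the centroid of $\OO$ nearest to its own centroid, and merge clusters with the same assignment. Let $\mu_\C(x)$ and $\mu_\OO(x)$ be the centroids of the two clusters that contain $x$. By~\eqref{eq:center}, the result costs at most
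\[
a+\sum_x\|\mu_\C(x)-\mu_\OO(x)\|^2\le a+(\sqrt a+\sqrt c)^2.
\]
Let $\lambda=4+2\sqrt2$, and let $k_i$ be the smallest $k$ with $\opt_k\le\lambda^i$. Start with the singletons at an index $i$ with $\lambda^i<\opt_{n-1}$. Obtain $\C_{i+1}$ by applying the above step to $\C_i$ and an optimal $k_{i+1}$-clustering. Since $1+(1+\sqrt2)^2=\lambda$, induction gives $\cost(\C_i)\le\lambda^{i+1}/2$. If $\lambda^{i-1}<\opt_k\le\lambda^i$, then $|\C_i|\le k$ and $\cost(\C_i)\le(\lambda^2/2)\opt_k=(12+8\sqrt2)\opt_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Combine Corollary~\ref{cor:rand} with Lemmas~\ref{lem:walk}, \ref{lem:extra} and~\ref{lem:nest}. The limit exists because $\rho_C$ is non-increasing in $C$.
\end{proof}

\section{A Lower Bound on the Price of Hierarchy}\label{sec:lower}

We now show that no hierarchical clustering can beat $\gamma$ in the worst case, even if it uses both randomness and additional clusters.

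\begin{theorem}\label{thm:lower}
For every integer $C\ge1$ and every $0\le\alpha<\gamma$ there is an instance on which every random hierarchical clustering satisfies $\Ex[\cost(\Ht_{Ck})]>\alpha\cdot\opt_k$ for some $k$.
\end{theorem}

We first build an instance from a system. Next we show that every hierarchical clustering of it charges almost every point the cost of some walk. We then compare this to the optimal clusterings. In the last part we give a system that shows $\gamma\ge4.2$.

\subsection{Construction of the Instance}

Fix a system $F_1,\ldots,F_m\subset\R^D$ and weights with $V:=\val(F,\omega)>\alpha\sum_j\omega_jc_j$. After slightly increasing and then rescaling the weights, we may assume that they are positive and sum to $1$. For $\epsilon\in(0,1)$ set
\[
\Lambda=\frac V{\min_j\omega_j},\qquad L=\Big\lceil\frac{4\Lambda}{\epsilon^2}\Big\rceil,\qquad n_0=m.
\]
For $j=1,\ldots,m$ define $B_j$ and choose an integer $n_j$ such that
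\begin{equation}\label{eq:sizes}
B_j=(L+1)(n_{j-1}+1)^L,\qquad n_j>\max\{n_{j-1},\,2C\Lambda B_j/\epsilon\}.
\end{equation}

Let $G_j$ be the cyclic group of order $n_j$, and let $G=G_1*\dots*G_m$ be the free product. Every $g\in G$ is a unique reduced word. Its letters are non-identity elements of the groups $G_j$, and consecutive letters come from different groups. Let $\sigma(g)$ be the sequence of the indices of these groups.

Our first lemma places a copy of $\R^D$ at every element of $G$. Copies in the same coset of $G_j$ are glued along $F_j$ and leave it in orthogonal directions.

\begin{lemma}\label{lem:glue}
There is a function $\psi$ on index sequences with the following properties.
\begin{enumerate}
\item $\psi((j))=2c_j$.
\item If $1\le a\le b\le s$, then $\psi(j_1,\ldots,j_s)\ge\len(j_1,\ldots,j_a)+\len(j_s,j_{s-1},\ldots,j_b)$.
\item There are points $x_g$, $g\in G$, in a Hilbert space with $\|x_g-x_h\|^2=\psi(\sigma(g^{-1}h))$.
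\end{enumerate}
\end{lemma}
\begin{proof}
For $u,u'\in\R^D$ define recursively
\[
\Psi_\emptyset(u,u')=\|u-u'\|^2,\qquad\Psi_{j\sigma}(u,u')=\|u-\Pi_ju\|^2+\Psi_\sigma(\Pi_ju,u'),
\]
and set $\psi(\sigma)=\Psi_\sigma(0,0)$. Pythagoras' theorem gives
\begin{equation}\label{eq:one}
\Psi_{(j)}(u,u')=\|u-\Pi_ju\|^2+\|\Pi_ju-\Pi_ju'\|^2+\|u'-\Pi_ju'\|^2.
\end{equation}
This proves the first property. By induction on the length of $\sigma$ it also gives
\[
\Psi_{\sigma j}(u,u')=\Psi_\sigma(u,\Pi_ju')+\|u'-\Pi_ju'\|^2.
\]
In particular, $\Psi_\sigma(u,u')$ does not change if we reverse $\sigma$ and swap $u$ and $u'$. For the second property, remove $j_1,\ldots,j_{a-1}$ from the left and $j_s,\ldots,j_{a+1}$ from the right, and apply~\eqref{eq:one} to $j_a$. This shows the claim for $b=a$, which implies it for $b>a$.

For the third property we construct maps $\iota_g\colon\R^D\to\ell^2$ with
\begin{equation}\label{eq:charts}
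\|\iota_g(u)-\iota_h(u')\|^2=\Psi_{\sigma(g^{-1}h)}(u,u'),
\end{equation}
and set $x_g=\iota_g(0)$. Let $T_g$, $g\in G$, be linear isometries from $\R^D$ into pairwise orthogonal subspaces of $\ell^2$. We treat the elements of $G$ in order of their number of letters and start with $\iota_1=T_1$. If $g=g'a$ with last letter $a\in G_j$, set
\[
\iota_g(u)=\iota_{g'}(\Pi_ju)+T_g(u-\Pi_ju).
\]
This map is an isometry, so~\eqref{eq:charts} holds for $h=g$. For an element $h$ treated earlier,
\[
\|\iota_g(u)-\iota_h(u')\|^2=\|u-\Pi_ju\|^2+\Psi_{\sigma(g'^{-1}h)}(\Pi_ju,u').
\]
If $g'^{-1}h$ does not begin with a letter of $G_j$, then $\sigma(g^{-1}h)=j\,\sigma(g'^{-1}h)$, and~\eqref{eq:charts} follows. Otherwise $h=g'a'$ with $a'\in G_j\setminus\{1,a\}$, because $h$ has no more letters than $g$. Then both sequences equal $(j)$, and~\eqref{eq:charts} follows from $\Psi_{(j)}(\Pi_ju,u')=\|\Pi_ju-u'\|^2$.
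\end{proof}

This configuration is infinite. We cannot simply truncate it, since most points of a finite piece would lie near its boundary. Instead we pass to a finite quotient. Call $\varphi\colon G\to\mathbb C$ a \emph{state} if $\varphi(g^{-1}h)=\langle e_g,e_h\rangle$ for unit vectors $e_g$ in a Hilbert space, that is, if $\varphi$ is positive definite and $\varphi(1)=1$.

\begin{theorem}[Lubotzky and Shalom~\cite{LS04}]\label{thm:FD}
Let $G$ be a finitely generated group with a free subgroup of finite index. Then every state on $G$ is a pointwise limit of states that factor through finite quotients of $G$.
\end{theorem}

This is property FD, proved for free groups in~\cite{LS04}: every unitary representation is weakly contained in the direct sum of the representations with finite image. The property passes from a subgroup of finite index to $G$. Indeed, a representation of $G$ is contained in the one induced from its restriction, and induction preserves weak containment and finiteness of the image; see~\cite[Appendix~F]{BHV08} for these notions. Theorem~\ref{thm:FD} applies to our group, because the kernel of $G\to G_1\times\dots\times G_m$ is free. For the same reason $G$ is residually finite.

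\begin{lemma}\label{lem:instance}
There are an instance $P$ and a finite bipartite graph between $P$ and a set of \emph{hubs} with the following properties.
\begin{enumerate}
\item Every hub has a type $j\in\{1,\ldots,m\}$ and degree $n_j$. Every point is adjacent to exactly one hub of each type.
\item If $x,x'\in P$ are adjacent to the same hub of type $j$, then $\|x-x'\|^2\le2c_j+2\epsilon$.
\item If $x,x'\in P$ are joined by a path with at most $2L$ edges whose hubs have the sequence of types $\sigma$, then $\|x-x'\|^2\ge\psi(\sigma)-\epsilon$.
\item If $x,x'\in P$ are not joined by a path with at most $L$ edges, then $\|x-x'\|^2\ge2\Lambda/\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{A finite quotient.}
Let $S\subset G$ be the finite set of words with at most $L$ letters. By Lemma~\ref{lem:glue} and Schoenberg's theorem~\cite[Appendix~C]{BHV08}, the function $g\mapsto\exp(-t\psi(\sigma(g)))$ is a state for every $t>0$. Choose $t$ small and then apply Theorem~\ref{thm:FD}. We obtain a state $\varphi$ that factors through a finite quotient $Q$ and satisfies
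\[
\Big|\frac{1-\operatorname{Re}\varphi(g)}t-\psi(\sigma(g))\Big|\le\epsilon\qquad\text{for all }g\in S.
\]
By residual finiteness we may enlarge $Q$ so that no element of $S\setminus\{1\}$ becomes trivial in $Q$. Divide the unit vectors of $\varphi$ by $\sqrt{2t}$ and view them as real vectors. This gives points $z_v$, $v\in Q$, in a Euclidean space with
\begin{equation}\label{eq:local}
\big|\,\|z_v-z_{vg}\|^2-\psi(\sigma(g))\big|\le\epsilon\qquad\text{for all }v\in Q,\ g\in S.
\end{equation}

Let $\Gamma$ be the connected bipartite graph that joins every $v\in Q$ to the cosets $vG_1,\ldots,vG_m$. These are its hubs of types $1,\ldots,m$. A non-backtracking sequence of $2s$ edges between elements of $Q$ spells a reduced word with $s$ letters, whose indices are the types of the hubs on the way. Hence $\Gamma$ has no cycle with at most $2L$ edges.

\textbf{Separating distant points.}
Let $E$ be the edge set of $\Gamma$, and identify subsets of $E$ with vectors in $\{0,1\}^E$. Consider the pairs $(v,J)$, where $v$ is a vertex of $\Gamma$ and $J\subset E$ has $\{v\}\triangle\{1\}$ as its set of vertices of odd degree. For every edge $e=\{v,v'\}$, join $(v,J)$ to $(v',J\triangle\{e\})$. This graph is a finite cover of $\Gamma$. Its hubs are the pairs above the hubs of $\Gamma$. We place every pair with $v\in Q$ at the point
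\[
\big(z_v,\ \sqrt{\epsilon/2}\cdot J\big).
\]
These points are distinct, because $J$ determines $v$. They form the instance $P$.

The first property is inherited from $\Gamma$. A path in the cover projects to a non-backtracking sequence of edges in $\Gamma$, so~\eqref{eq:local} gives the third property. It also gives the second, since two points with a common hub differ in two coordinates of $J$.

Finally, suppose that two points $(v,J)$ and $(v',J')$ satisfy $|J\triangle J'|\le L$. Then $J\triangle J'$ contains no cycle, and its vertices of odd degree are $\{v\}\triangle\{v'\}$. So it is a possibly empty path from $v$ to $v'$, and its lift joins the two points. Under the assumption of the fourth property we therefore have $|J\triangle J'|>L$, and the squared distance is at least $\epsilon L/2\ge2\Lambda/\epsilon$.
\end{proof}

\subsection{The Cost of Nested Clusterings}

From now on let $P$ be the instance of Lemma~\ref{lem:instance} and $n=|P|$. We root every cluster of the coarsest clustering at one of its points. The path from a point to its root then serves as the walk of this point on all levels simultaneously.

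\begin{lemma}\label{lem:nested}
Let $\C_1,\ldots,\C_m$ be nested clusterings of $P$ with $|\C_j|\le Cn/n_j$. Then
\[
\sum_j\omega_j\cost(\C_j)\ge\big((1-\epsilon)V-2\epsilon\big)n.
\]
\end{lemma}
\begin{proof}
We may assume $\cost(\C_m)<\Lambda n$, since $\omega_m\Lambda\ge V$. In every cluster of $\C_m$ choose as its \emph{root} a point closest to the centroid. By~\eqref{eq:center}, the squared distances of all points to their roots sum to at most $2\cost(\C_m)<2\Lambda n$. Call a point \emph{near} if it is joined to its root by a path with at most $L$ edges. By the fourth property in Lemma~\ref{lem:instance}, at least $(1-\epsilon)n$ points are near.

Fix a shortest path tree of the graph for every root. For a near point $x$, let $\sigma_x$ be the sequence of hub types on the tree path from $x$ to its root, and set $\lambda_j(x)=\min\{\len_j(\sigma_x),\Lambda\}$. Then
\begin{equation}\label{eq:point}
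\sum_j\omega_j\lambda_j(x)\ge V.
\end{equation}
This is clear if some $\lambda_j(x)$ equals $\Lambda$. Otherwise $\sigma_x$ is a walk, and it follows from the definition of $V$.

Fix $j$, and let $K\neq\emptyset$ be the set of near points in some cluster of $\C_j$. They all have the same root. For $x,x'\in K$ let $v$ be the first common vertex of their paths to the root. Call the pair $(x,x')$ \emph{good} if the segment from $x$ to $v$ and the segment from $x'$ to $v$ both contain a hub of type at least $j$. Here $v$ belongs to both segments. Together they form a path from $x$ to $x'$ with at most $2L$ edges. For a good pair, the third property in Lemma~\ref{lem:instance} and the second in Lemma~\ref{lem:glue} give
\[
\|x-x'\|^2\ge\lambda_j(x)+\lambda_j(x')-\epsilon.
\]

We count the remaining pairs. Given $x'$, there are at most $L+1$ choices for $v$. If the segment from $v$ to $x$ contains no hub of type at least $j$, then all its vertices have degree at most $n_{j-1}$. This leaves at most $(n_{j-1}+1)^L$ choices for $x$. By symmetry, at most $2B_j|K|$ ordered pairs are not good, including those with $x=x'$. Now~\eqref{eq:pairs} yields
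\[
\cost(K)\ge\sum_{x\in K}\lambda_j(x)-\frac\epsilon2|K|-2\Lambda B_j.
\]
Deleting points from a cluster does not increase its cost. Summing over the at most $Cn/n_j$ clusters and using~\eqref{eq:sizes}, we get
\[
\cost(\C_j)\ge\sum_{x\text{ near}}\lambda_j(x)-2\epsilon n.
\]
Multiply by $\omega_j$, sum over $j$ and apply~\eqref{eq:point}.
\end{proof}

\subsection{Comparison with the Optimum}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The neighborhoods of the hubs of type $j$ partition $P$ into $k_j=n/n_j$ clusters. By~\eqref{eq:pairs} and the second property in Lemma~\ref{lem:instance}, we have $\opt_{k_j}\le(c_j+\epsilon)n$.

Suppose that $\Ex[\cost(\Ht_{Ck})]\le\alpha\cdot\opt_k$ for all $k$. Apply Lemma~\ref{lem:nested} to $\C_j=\Ht_{Ck_j}$ for every outcome and take expectations. This gives
\[
(1-\epsilon)V-2\epsilon\le\alpha\Big(\sum_j\omega_jc_j+\epsilon\Big).
\]
For small $\epsilon$ this contradicts $V>\alpha\sum_j\omega_jc_j$.
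\end{proof}

\subsection{A System Without Cheap Walks}

It remains to bound $\gamma$ from below. We use coordinates that change their sign as the index grows, which makes steps of moderate size expensive. Subspaces with small index leave these coordinates free. This prevents a walk from passing cheaply through zero by revisiting a small index.

\begin{lemma}\label{lem:system}
We have $\gamma\ge4.2$.
\end{lemma}
\begin{proof}
Let $M$ be a positive integer, $\theta=2^{1/M}$ and $\delta_i=\theta^i-\theta^{i-1}$. Define $\zeta(r)=4$ for $r\in[1,2)$, $\zeta(r)=-4$ for $r\in[2,8)$, and $\zeta(r)=0$ otherwise. We use coordinates $x_i$ for $-3M<i\le m$ and $y_i$ for $1\le i\le m$. The subspace $F_j$ is given by
\[
x_i=\sqrt{\delta_i}\,\zeta(\theta^{j-i})\quad(i\le j),\qquad y_i=0\quad(i<j),\qquad y_j=\theta^{j/2}.
\]
Coordinates with $i>j$ are free. Let $z_j=\Pi_j0$ be the point of $F_j$ in which they vanish. Since $\delta_i$ is the integral of $\theta^jr^{-2}$ over $[\theta^{j-i},\theta^{j-i+1})$, we have
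\[
c_j=\theta^j\Big(1+\int_0^\infty\zeta(r)^2\,\frac{dr}{r^2}\Big)=15\,\theta^j.
\]
In the same way, for $s<t$ and $R=\theta^{t-s}$,
\[
\frac{\|z_t-z_s\|^2}{\theta^s}=1+R+\int_0^\infty\big(\zeta(Rr)-\zeta(r)\big)^2\,\frac{dr}{r^2}=
\begin{cases}
51R-49,&1<R\le2,\\
19R+15,&2\le R\le4,\\
11R+47,&4\le R\le8,\\
15R+15,&8\le R.
\end{cases}
\]
The maximum of $63\ln R-aR$ over $R>0$ is $63(\ln(63/a)-1)$. For $a=51,19,11$ it is less than $-49.6$, $12.6$ and $46.96$, respectively. The function $15R+15-63\ln R$ is positive at $R=8$ and increasing from there on. Hence
\begin{equation}\label{eq:log}
\theta^{-s}\|z_t-z_s\|^2\ge63(t-s)\ln\theta.
\end{equation}
The case $a=15$ of the same maximum shows $c_t\ge63\,t\ln\theta-28$.

Consider any walk. Call an index a \emph{record} if it exceeds all earlier indices. After a record $s$ the position is $z_s$. We claim that the squared step lengths from a record $s$ to the next record $t$ sum to at least $\|z_t-z_s\|^2$. We check this for each coordinate. The coordinate $y_i$ takes only two values, and $x_i$ takes only the values $0$ and $\pm4\sqrt{\delta_i}$. So several steps can be cheaper than a direct one only if $x_i$ has opposite signs in $z_s$ and $z_t$ and passes through $0$. Opposite signs require $\theta^{s-i}\in[1,2)$. But then every index $j\le s$ either leaves $x_i$ free or sets it to the same positive value. This proves the claim.

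Choose the weights with $W_j=\theta^{1-j}$ for $1\le j\le m$. By~\eqref{eq:weighted}, the first step has weight $1$, and the steps from a record $s$ to the next record have weight $\theta^{-s}$. The last record is $m$, so summing~\eqref{eq:log} gives
\[
\val(F,\omega)\ge63\,m\ln\theta-28,\qquad\text{while}\qquad\sum_j\omega_jc_j=15\big((m-1)(\theta-1)+\theta\big).
\]
Letting first $m\to\infty$ and then $M\to\infty$ yields $\gamma\ge63/15=4.2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:det}]
Theorem~\ref{thm:lower} shows $\rho_\rand\ge\gamma$ and $\rho_C\ge\gamma$ for every $C\ge1$. Theorem~\ref{thm:upper} and Lemma~\ref{lem:system} give the remaining inequalities.
\end{proof}

\section{Conclusions and Open Problems}

Resampling from optimal clusterings is a worst-case optimal way to build a random hierarchy for $k$-means. Its guarantee $\gamma$ lies between $4.2$ and $5.302$, and it cannot be improved by using a constant factor more clusters. Finding the numerical value of $\gamma$ is now a question about affine subspaces alone. The walks of Lemma~\ref{lem:walk} never return to a smaller index, so walks that do are a natural place to look for a better upper bound.

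The second open problem is whether $\rho=\gamma$. By Lemma~\ref{lem:extra}, an instance that separates the two would have to exploit the number of clusters to within a constant factor. Finally, our lower bound instances have very large dimension, and we do not know the price of hierarchy for $k$-means in any fixed dimension.

\appendix

\section{On the Running Time}\label{ap:poly}

Corollary~\ref{cor:rand} uses the minimax theorem. We make this step efficient with the ellipsoid method, as in~\cite{CV02}.

\begin{corollary}
Given an instance with rational coordinates and a $\beta$-approximate $k$-clustering for every $k$, one can compute in expected polynomial time a distribution over hierarchical clusterings with $\Ex[\cost(\Ht_k)]\le5.31\beta\cdot\opt_k$ for all $k$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:resample} to the given clusterings, so that $c_j\le\beta\cdot\opt_{n+1-j}$. Consider the following system of inequalities, whose coefficients have polynomial encoding length:
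\[
\omega\ge0,\qquad\sum_j\omega_j\big(\cost(\Ht_{n+1-j})-5.31\,c_j\big)\ge1\quad\text{for every hierarchical clustering }\Ht.
\]
We show how to find a violated inequality for every rational $\omega\ge0$. For $\omega=0$ any $\Ht$ will do.

The left side of~\eqref{eq:shift} is unchanged when $w_0$ is multiplied by $q^2$. It does not increase when $w_0$ decreases until some $w_t$ equals some $W_j$. So one of the positive numbers $W_j$ is a valid choice of $w_0$, and we can find it by evaluating geometric series. The random walk in Lemma~\ref{lem:walk} then has polynomially many steps in the encoding length of $\omega$. Running the resampling algorithm on it gives
\[
\Ex\Big[\sum_j\omega_j\cost(\Ht_{n+1-j})\Big]\le5.3015\sum_j\omega_jc_j.
\]
By Markov's inequality, the outcome yields a violated inequality with probability at least $10^{-3}$. We repeat until it does.

With this separation oracle, the ellipsoid method finds polynomially many hierarchical clusterings whose inequalities have no common solution $\omega\ge0$. By Farkas' lemma, some distribution over them satisfies $\Ex[\cost(\Ht_{n+1-j})]\le5.31\,c_j$ for all $j$. We compute it by linear programming.
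\end{proof}

\end{document}
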